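\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{center}
{\bf\Large A short proof of the M-convexity of dual $k$-Schur polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Wang, Zhang and Zhang proved that a dual $k$-Schur polynomial and the Schur
polynomial with the same index have equal supports. We give a short proof of
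this theorem from the definitions. A $(k+1)$-core is recorded by $k+1$ of its
column heights, and the deletion of corners becomes an exchange of two adjacent
numbers. The required tableau is then found by repeatedly lowering the largest
numbers, as in the Gale--Ryser theorem. The same idea gives combinatorial proofs
of the M-convexity of affine Stanley symmetric polynomials and cylindric skew
Schur polynomials, which answers two problems of those authors.

\medskip
\noindent\emph{AMS Mathematics Subject Classification 2020:} 05E05, 52B05

\noindent\emph{Keywords:} Saturated Newton polytope, M-convex, core partition,
dual $k$-Schur polynomial, Gale--Ryser theorem

\section{Introduction}

The support $\supp(f)$ of a polynomial $f\in\mathbb{R}[x_1,\ldots,x_m]$ is the
set of exponent vectors of its nonzero terms, and the convex hull of this set is
the Newton polytope of $f$. The polytope is called saturated if each of its
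lattice points belongs to $\supp(f)$. A stronger property is M-convexity:
whenever $\alpha,\beta\in\supp(f)$ and $\alpha_i>\beta_i$, some $j$ with
$\alpha_j<\beta_j$ satisfies $\alpha-e_i+e_j\in\supp(f)$, where
$e_1,\ldots,e_m$ are the unit vectors.

Monical, Tokcan and Yong \cite{MTY} began the systematic study of saturation in
algebraic combinatorics. Among later results, Fink, M\'esz\'aros and St.~Dizier
\cite{FMS} determined the supports of Schubert and key polynomials, and An, Tung
and Zhang \cite{ATZ} described those of dual Schubert polynomials. The model for
such results is the following consequence of a theorem of Rado \cite{Rado}.

\begin{thm}[see \cite{MTY,HMMS}]\label{thm-Rado}
If $\lambda$ has at most $m$ parts, then the Schur polynomial
$s_\lambda(x_1,\ldots,x_m)$ is M-convex. Its Newton polytope is saturated and
equals $\mathcal{P}_\lambda$, the convex hull of the rearrangements of
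$(\lambda_1,\ldots,\lambda_m)$.
\end{thm}

Wang, Zhang and Zhang \cite[Theorems 3.6 and 3.8]{WZZ} extended this to the dual
$k$-Schur polynomials $\mathfrak{S}^{(k)}_\lambda$ of Lapointe and Morse
\cite{LM08} by showing that
\[
\supp\bigl(\mathfrak{S}^{(k)}_\lambda\bigr)=\supp(s_\lambda)
\quad\text{for every $k$-bounded partition $\lambda$.}
\]
The inclusion $\subseteq$ comes from the symmetry and triangularity theorems of
Lapointe and Morse. For the other inclusion, they lift a tableau constructed by
Fayers (see \cite{Fay}) from $\lambda$ to the associated $(k+1)$-core. Their
lift requires a count of the residues of top cells in four regions of the core,
a four-step filling algorithm, and several structural results from \cite{LM05}.
Another possible route is to lower the weight one unit at a time, as in
\cite{Fay}, using the two-factor crystal operators of Morse and Schilling
\cite{MS}. The work then lies in constructing those operators.

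The purpose of this paper is to prove both inclusions directly. We keep the
greedy chain of partitions used in \cite{WZZ}, which is also that of Ryser's
algorithm for zero-one matrices \cite{Rys}. The simplification comes from
reading the core by columns. The columns of $\lambda$ appear among the columns
of the core, one for each residue, and lifting the chain amounts to breaking
ties between their heights in favour of the right. No theorem on $k$-tableaux is
assumed, not even the symmetry of $\mathfrak{S}^{(k)}_\lambda$.

Our bookkeeping device is not new. It is the code of an affine permutation,
studied by Bj\"orner and Brenti \cite{BB} and Lascoux \cite{Las}, read off from
the core; see also \cite{BJV} for a related use of the abacus. Lam
\cite[Theorem 13]{Lam06} used the code to find the dominant monomial of an
affine Stanley symmetric function, and our proof of the inclusion $\subseteq$
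adapts his idea. The extreme case $r=\lambda_1$ of our key step,
Proposition~\ref{prop-sweep}, corresponds to the maximal cyclically decreasing
factors of Lam \cite{Lam06} and Denton \cite{Den}. What we add is the same step
for every $r\le\lambda_1$, and its combination with Ryser's reduction.

Section~\ref{sec-pre} fixes notation and recalls Ryser's reduction.
Section~\ref{sec-main} contains the proof of the main theorem.
Section~\ref{sec-aff}, which is not needed for that proof, treats affine Stanley
symmetric polynomials and cylindric skew Schur polynomials, and so solves
Problems 5.1 and 5.2 of \cite{WZZ}. Section~\ref{sec-fut} records some remaining
questions.

\section{Preliminaries}\label{sec-pre}

This section collects the definitions and two classical tools, whose proofs are
included. Throughout, $k$ is a positive integer, $n=k+1$, and
$\N=\{0,1,2,\ldots\}$. Polynomials are in the variables $x_1,\ldots,x_m$.

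\subsection{$(k+1)$-cores and $k$-bounded partitions}

We draw partitions in French notation. The cell $(i,j)$ lies in row $i$ and
column $j$, and its residue is $j-i$ modulo $n$. We write $\gamma'_j$ for the
height of column $j$ of a partition $\gamma$. A top cell has no cell above it,
and a removable corner is a top cell with no cell to its right. A horizontal
strip is a skew shape with at most one cell in each column.

The hook length of $(i,j)\in\gamma$ is $(\gamma_i-j)+(\gamma'_j-i)+1$. We call
$\gamma$ an $n$-core if no hook length equals $n$. In that case, let
$\p(\gamma)_i$ be the number of cells in row $i$ with hook length at most $k$.
The map $\p$ is a bijection from $n$-cores to $k$-bounded partitions, that is,
partitions with no part exceeding $k$ \cite{LM05}. We use this fact only to name
the core $\mathfrak{c}(\lambda)=\p^{-1}(\lambda)$.

We shall use the usual labelling of the boundary of $\gamma$. For all
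$i,j\geq1$, including empty rows and columns, give column $j$ the \emph{label}
$j-\gamma'_j$ and row $i$ the label $\gamma_i-i+1$. These are the values of
$x-y$ at the endpoints $(x,y)$ of the successive right and down steps of the
boundary, so every integer is a label exactly once. Let $G$ be the set of column
labels. They increase from left to right, and the label of a nonempty column is
congruent to the residue of its top cell. The formulas for the labels give the
following facts.
\begin{itemize}
\item[(B1)] A row labelled $b$ and a column labelled $g$ share a cell of
$\gamma$ if and only if $g<b$, and its hook length is then $b-g$. Hence $\gamma$
is an $n$-core if and only if $G+n\subseteq G$.
\item[(B2)] Let $g\in G$. If $g+1\in G$, then $g$ and $g+1$ label adjacent
columns of equal height. If $g+1\notin G$, then the column labelled $g$ ends in
a removable corner, whose deletion changes the label to $g+1$.
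\end{itemize}

\subsection{Dual $k$-Schur polynomials and dominance order}

A semistandard Young tableau (SSYT) is a filling of a partition with letters
from $\{1,\ldots,m\}$ that increase weakly along rows and strictly up columns.
Its weight lists the number of cells occupied by each letter, and $s_\lambda$ is
the weight generating function of the SSYTs of shape $\lambda$. Its
\emph{$k$-weight} lists instead the number of distinct residues occupied by each
letter.

Let $\lambda$ be $k$-bounded. For $\alpha\in\N^m$ with $|\alpha|=|\lambda|$, the
$k$-Kostka number $K^{(k)}_{\lambda,\alpha}$ counts the SSYTs of shape
$\mathfrak{c}(\lambda)$ and $k$-weight $\alpha$. The dual $k$-Schur polynomial
\cite{LM08} is
\[
\mathfrak{S}^{(k)}_\lambda=\sum_{|\alpha|=|\lambda|}K^{(k)}_{\lambda,\alpha}\,x^\alpha .
\]

For any partition $\lambda$, put
\[
\Sigma_t(\lambda)=\lambda_1+\cdots+\lambda_t=\sum_j\min(\lambda'_j,t).
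\]
Write $\alpha\dom\lambda$ if $|\alpha|=|\lambda|$ and, for every $t$, any $t$ or
fewer entries of $\alpha$ have sum at most $\Sigma_t(\lambda)$. When $\alpha$ is
a partition, this is the dominance order. For $0\le r\le\lambda_1$, let
$\lambda^{[r]}$ be the partition obtained by shortening the $r$ tallest columns
of $\lambda$ by one cell each and sorting the columns again. Part (2) below is
the reduction behind Ryser's algorithm \cite{Rys}.

\begin{prop}\label{prop-Ryser}
Let $\lambda$ be a partition and $\alpha\in\N^m$.
\begin{itemize}
\item[(1)] If there is an SSYT of shape $\lambda$ and weight $\alpha$, then
$\alpha\dom\lambda$.
\item[(2)] If $\alpha\dom\lambda$ and $\hat\alpha$ is obtained from $\alpha$ by
deleting an entry $r$, then $r\le\lambda_1$ and $\hat\alpha\dom\lambda^{[r]}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Any $t$ letters occupy at most $\min(\lambda'_j,t)$ cells of column $j$.

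(2) We have $r\le\Sigma_1(\lambda)=\lambda_1$. Let $\sigma$ be a sum of at most
$t$ entries of $\hat\alpha$. If the $r$ tallest columns of $\lambda$ all have
height greater than $t$, then
$\Sigma_t(\lambda^{[r]})=\Sigma_t(\lambda)\ge\sigma$. Otherwise the other
columns all have height at most $t$, and so
$\Sigma_t(\lambda^{[r]})=\Sigma_{t+1}(\lambda)-r\ge\sigma$.
\end{proof}

\section{M-convexity of dual $k$-Schur polynomials}\label{sec-main}

We first translate the deletion of corners into an operation on $n$ numbers. Let
$\gamma$ be an $n$-core. By (B1), its column labels congruent to $i$ modulo $n$
form a progression $g_i+n\N$. Let $c_i$ be the height of the column labelled
$g_i$. In other words,
\[
c_i=\text{the greatest height of a column whose top cell has residue $i$},
\]
with $c_i=0$ if there is no such column. We call $c=(c_i)_{i\in\Z}$ the
\emph{code} of $\gamma$.

For any $n$-periodic sequence $c$ in $\N$, let $\sh(c)$ be the partition whose
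column heights are $c_1,\ldots,c_n$ in some order. If $c_i>c_{i+1}$, the
\emph{move at $i$} is the replacement
\begin{equation}\label{eq-move}
(c_i,\,c_{i+1})\longmapsto(c_{i+1},\,c_i-1),
\end{equation}
made in every period. Thus an entry passes a smaller right neighbour and is
lowered by one.

\begin{prop}\label{prop-code}
Let $\gamma$ be an $n$-core with code $c$.
\begin{itemize}
\item[(1)] We have $\sh(c)=\p(\gamma)$, and some entry of $c$ is zero.
\item[(2)] There is a removable corner of residue $i$ if and only if
$c_i>c_{i+1}$. In that case, deleting all such corners gives an $n$-core, whose
code is obtained from $c$ by the move at $i$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $b\notin G$ be the label of row $t$. By (B1),
$\p(\gamma)_t=|G\cap[b-k,b]|\le k$. The interval $[b-k,b]$ contains one integer
of each residue $i$, and this integer lies in $G$ exactly when $g_i<b$, that is,
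when $c_i\ge t$. Hence $\p(\gamma)_t=\sh(c)_t$. Taking $t=1$ shows that at most
$k$ of $c_1,\ldots,c_n$ are positive.

(2) By (B2), the removable corners of residue $i$ correspond to the labels
$g\equiv i$ with $g_i\le g<g_{i+1}-1$. If there are none, then $g_i+1$ labels a
column of height $c_i$, so $c_{i+1}\ge c_i$. Otherwise the column labelled $g_i$
ends in a removable corner and lies to the left of the column labelled
$g_{i+1}$, so $c_i>c_{i+1}$.

The deletion replaces each such $g$ by $g+1$. The progressions of residues $i$
and $i+1$ become $(g_{i+1}-1)+n\N$ and $(g_i+1)+n\N$, and the columns of other
residues do not change. By (B1), the result is an $n$-core. The column labelled
$g_{i+1}-1$ is untouched and has height $c_{i+1}$ by (B2), while the column now
labelled $g_i+1$ has height $c_i-1$.
\end{proof}

An \emph{$r$-sweep} is a succession of $r\geq0$ moves at positions
$i_1>i_2>\cdots>i_r$, all lying among $k$ consecutive integers. After the move
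at $i$, no later move of the sweep is at a position congruent to $i$ or $i+1$
modulo $n$. This has two consequences.
\begin{itemize}
\item[(S1)] \emph{If an $r$-sweep takes $c$ to $\hat c$, then
$\sh(c)/\sh(\hat c)$ is a horizontal strip with $r$ cells.} Indeed, the entry
lowered by the move at $i$ stays at position $i+1$, so $r$ different entries of
a period are lowered by one.
\item[(S2)] \emph{If $c$ is the code of a core, then the cells deleted from the
core during an $r$-sweep form a horizontal strip with exactly $r$ residues.}
Indeed, the cell below a deleted cell of residue $i$ has residue $i+1$, so it is
not deleted afterwards.
\end{itemize}

The key point is that each step of Ryser's reduction is realized by a sweep.

\begin{prop}\label{prop-sweep}
Let $c$ be an $n$-periodic sequence in $\N$ with a zero entry, let
$\lambda=\sh(c)$, and let $0\le r\le\lambda_1$. Then some $r$-sweep takes $c$ to
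a sequence $\hat c$ with $\sh(\hat c)=\lambda^{[r]}$.
\end{prop}

\begin{proof}
Choose $z$ with $c_z=0$. Mark the $r$ largest of $c_{z-k},\ldots,c_z$, breaking
ties in favour of entries further to the right. Since $r\le\lambda_1$, the
marked entries are positive, so $c_z$ is unmarked. Within this period, each
marked entry is strictly greater than every unmarked entry to its right.

Now move the marked entries once each, starting from the rightmost. When the
entry at position $i$ has its turn, position $i+1$ holds an unmarked entry that
started to its right: either $c_{i+1}$ was unmarked, or the preceding move
brought such an entry there. So the move at $i$ is allowed. These moves form an
$r$-sweep, and they lower exactly the marked entries.
\end{proof}

We can now determine when a $k$-Kostka number vanishes. For partitions $\alpha$,
the equivalence of (a) and (b) below is \cite[Theorem 3.6]{WZZ}. The
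construction in \cite{WZZ} serves to prove (a)$\Rightarrow$(b), and the converse
is quoted there from \cite{LM05}.

\begin{thm}\label{thm-Kostka}
Let $\lambda$ be a $k$-bounded partition, and let $\alpha\in\N^m$ satisfy
$|\alpha|=|\lambda|$. The following are equivalent:
\begin{itemize}
\item[(a)] $\alpha\dom\lambda$;
\item[(b)] $K^{(k)}_{\lambda,\alpha}\neq0$;
\item[(c)] there is an SSYT of shape $\lambda$ and weight $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma=\mathfrak{c}(\lambda)$ have code $c$. We pass between cores and
codes by Proposition~\ref{prop-code}. Both inductions below are on $m$, and
start from $m=0$, where all shapes are empty.

(a)$\Rightarrow$(b). Put $r=\alpha_m\le\lambda_1$. By
Proposition~\ref{prop-sweep}, an $r$-sweep takes $\gamma$ to a core $\hat\gamma$
with $\p(\hat\gamma)=\lambda^{[r]}$. By Proposition~\ref{prop-Ryser}(2) and
induction, $\hat\gamma$ has an SSYT of $k$-weight
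$(\alpha_1,\ldots,\alpha_{m-1})$. Fill $\gamma/\hat\gamma$ with the letter $m$.
By (S2), the result is an SSYT of $k$-weight $\alpha$.

(b)$\Rightarrow$(c). We show that if an $n$-core $\gamma$ has an SSYT $T$ of
$k$-weight $\alpha$, with no condition on $|\alpha|$, then $\p(\gamma)$ has an
SSYT whose weight is at most $\alpha$ in each coordinate. When
$|\alpha|=|\p(\gamma)|$, that weight must equal $\alpha$.

Choose $z$ with $c_z=0$. The cells of $T$ containing $m$ are top cells, so none
has residue $z$. Represent their $\alpha_m$ residues in $[z-k,z-1]$. Go through
these representatives in decreasing order, each time deleting all removable
corners of that residue, if there are any. Every cell containing $m$ is deleted
in its turn, because its right neighbour, if it has one, also contains $m$ and
was deleted at the preceding step. The steps that delete something form an
$r$-sweep with $r\le\alpha_m$, ending at a core $\hat\gamma$. Apply the
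induction hypothesis to the restriction of $T$ to $\hat\gamma$. By (S1), we may
extend the resulting SSYT of shape $\p(\hat\gamma)$ by writing $m$ in the $r$
cells of $\p(\gamma)/\p(\hat\gamma)$.

(c)$\Rightarrow$(a). This is Proposition~\ref{prop-Ryser}(1).
\end{proof}

\begin{exam}
Take $k=3$, $\lambda=(3,2,2)$ and $\alpha=(2,2,2,1)$, so that
$\mathfrak{c}(\lambda)=(5,2,2)$. Each line of the table shows a period of the
current code ending in a zero, with the marked entries underlined. The resulting
tableau is on the right.
\[
\begin{array}{c|c|c|c}
\text{letter}&\text{core}&\text{code}&\text{residues deleted}\\ \hline
4&(5,2,2)&(c_2,c_3,c_0,c_1)=(3,\underline3,1,0)&3\\
3&(5,2,1)&(c_2,c_3,c_0,c_1)=(\underline3,1,\underline2,0)&0,\,2\\
2&(4,1)&(c_1,c_2,c_3,c_0)=(1,\underline1,\underline2,0)&3,\,2\\
1&(2)&(c_3,c_0,c_1,c_2)=(0,\underline1,\underline1,0)&1,\,0
\end{array}
\qquad
\begin{matrix}3&4&&&\\2&3&&&\\1&1&2&2&3\end{matrix}
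\]
\end{exam}

The main theorem of Wang, Zhang and Zhang follows at once.

\begin{thm}[{\cite[Theorem 3.8]{WZZ}}]\label{thm-main}
For every $k$-bounded partition $\lambda$ and every number $m$ of variables,
$\supp(\mathfrak{S}^{(k)}_\lambda)=\supp(s_\lambda)$. If $\lambda$ has more than
$m$ parts, both polynomials vanish. Otherwise $\mathfrak{S}^{(k)}_\lambda$ is
M-convex, and its Newton polytope is saturated and equals $\mathcal{P}_\lambda$.
\end{thm}

\begin{proof}
The supports agree by the equivalence of (b) and (c) in
Theorem~\ref{thm-Kostka}. A column of an SSYT has at most $m$ cells, which gives
the vanishing. The other assertions depend only on the support, so they follow
from Theorem~\ref{thm-Rado}.
\end{proof}

\section{M-convexity of affine Stanley symmetric polynomials}\label{sec-aff}

In \cite{WZZ}, the M-convexity of affine Stanley symmetric polynomials and of
cylindric skew Schur polynomials is deduced from Theorem~\ref{thm-main} and a
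positivity theorem that Lam \cite{Lam08} proved by geometric means. Problems 5.1
and 5.2 of \cite{WZZ} ask for combinatorial proofs, which we now give.

The affine symmetric group $\widetilde S_n$ consists of the bijections
$u:\Z\to\Z$ with $u(i+n)=u(i)+n$ and $\sum_{i=1}^n(u(i)-i)=0$. Its generator
$s_i$, indexed modulo $n$, exchanges $j$ and $j+1$ for all $j\equiv i$. Let
$\ell$ be the length function. The code $c(u)$ is the $n$-periodic sequence
$c_i=|\{j>i:u(j)<u(i)\}|$. We use the following standard facts; see \cite{BB}
and \cite[Section 2]{Lam06}. The code has a zero entry, and
$\ell(u)=c_1+\cdots+c_n$. Moreover, $\ell(us_i)<\ell(u)$ if and only if
$c_i>c_{i+1}$, and then $c(us_i)$ is obtained from $c(u)$ by the move
\eqref{eq-move}.

The cyclically decreasing elements of length $r$ are the products
$s_{i_1}\cdots s_{i_r}$ in which $i_1>\cdots>i_r$ lie among $k$ consecutive
integers. Lam \cite{Lam06} defined the affine Stanley symmetric polynomial by
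\[
\widetilde F_w=\sum x_1^{\ell(w^1)}\cdots x_m^{\ell(w^m)},
\]
summed over the factorizations $w=w^1\cdots w^m$ into cyclically decreasing
elements whose lengths add up to $\ell(w)$. Put $\mu(w)=\sh(c(w^{-1}))$.

\begin{thm}
For every $w\in\widetilde S_n$ we have
$\supp(\widetilde F_w)=\supp(s_{\mu(w)})$. In particular, $\widetilde F_w$ is
M-convex.
\end{thm}

\begin{proof}
By the facts above, the factorizations $w=v\hat w$ with $v$ cyclically
decreasing of length $r$ and $\ell(\hat w)=\ell(w)-r$ are given by the
$r$-sweeps of $c(w^{-1})$, and such a sweep ends at $c(\hat w^{-1})$. Hence
$\alpha\in\supp(\widetilde F_w)$ if and only if successive sweeps of sizes
$\alpha_1,\ldots,\alpha_m$ take $c(w^{-1})$ to zero.

If such sweeps exist, then (S1) gives an SSYT of shape $\mu(w)$ and weight
$(\alpha_m,\ldots,\alpha_1)$, so $\alpha\dom\mu(w)$. Conversely, if
$\alpha\dom\mu(w)$, then Propositions~\ref{prop-sweep} and \ref{prop-Ryser}(2)
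supply the sweeps one after another. Now apply Theorems~\ref{thm-Kostka} and
\ref{thm-Rado}.
\end{proof}

For cylindric tableaux the same rule for ties applies directly to the diagram.
Fix positive integers $p$ and $q$. We record a cylindric shape by the heights of
its boundary path. They form a weakly decreasing integer sequence
$a=(a_j)_{j\in\Z}$ with $a_{j+p}=a_j-q$. Let $b\le a$ be two such sequences. A
cylindric tableau of shape $a/b$ and weight $\alpha$ is a chain
$b=a^0\le\cdots\le a^m=a$ of cylindric shapes in which $a^t-a^{t-1}$ is a
zero-one sequence with $\alpha_t$ ones in each period. The cylindric skew Schur
polynomial $s^c_{a/b}$ is the weight generating function of these tableaux.

Let $\nu$ be the partition with column heights $a_j-b_j$ for $1\le j\le p$. Its
role as a maximal weight was noted by McNamara \cite{McN}.

\begin{thm}
We have $\supp(s^c_{a/b})=\supp(s_\nu)$. In particular, $s^c_{a/b}$ is M-convex.
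\end{thm}

\begin{proof}
A letter occurs at most once in each column, so every weight satisfies
$\alpha\dom\nu$, as in Proposition~\ref{prop-Ryser}(1). Conversely, let
$\alpha\dom\nu$, and choose $z$ with $a_z>a_{z+1}$. Among the columns
$z-p+1,\ldots,z$, mark the $\alpha_m$ with the largest values of $a_j-b_j$,
breaking ties in favour of the right. These columns are nonempty, since
$\alpha_m\le\nu_1$.

If $j$ is marked and $a_j=a_{j+1}$, then $j<z$ and
$a_{j+1}-b_{j+1}\ge a_j-b_j$, so $j+1$ is also marked. Lowering the marked $a_j$
by one in every period therefore gives a cylindric shape $\hat a\ge b$. The
partition attached to $\hat a/b$ is $\nu^{[\alpha_m]}$, so
Proposition~\ref{prop-Ryser}(2) and induction on $m$ complete the chain. Thus
the support is $\{\alpha:\alpha\dom\nu\}=\supp(s_\nu)$, and
Theorem~\ref{thm-Rado} applies.
\end{proof}

\section{Future directions}\label{sec-fut}

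Wang, Zhang and Zhang \cite[Section 5]{WZZ} also conjectured that $k$-Schur
polynomials are M-convex, and that normalized $k$-Schur and dual $k$-Schur
polynomials are Lorentzian. Our argument does not address these conjectures. For
ordinary skew Schur polynomials, the Lorentzian property is the subject of a
recent preprint of P.~B.~Zhang \cite{Zha}. Since we have used sweeps only to
decide which coefficients vanish, we ask whether they can also compare
coefficients.

\begin{prob}
Can sweeps be used to prove that
$\bigl(K^{(k)}_{\lambda,\alpha}\bigr)^2\ge
K^{(k)}_{\lambda,\alpha+e_i-e_j}\,K^{(k)}_{\lambda,\alpha-e_i+e_j}$
whenever $\alpha_i,\alpha_j\geq1$, as the Lorentzian conjecture predicts?
\end{prob}

\end{document}
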